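\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{remark}
\newtheorem{note}[proposition]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[On coverings with the same branch curve]{On generic coverings of the plane with the same branch curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The dual of a smooth plane cubic is the branch curve of four non-equivalent generic coverings of $\PP^2$. Up to pull-back by endomorphisms of the plane, this example of Chisini and Catanese has been the only known case in which the branch curve does not determine a generic covering. We construct infinitely many others. For every $r\ge1$ there is a curve of degree $12r+6$, with only ordinary cusps as singularities, that is the branch curve of exactly sixteen generic coverings, none of which is a pull-back.

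The proof rests on the construction of an infinite series of generic triple planes whose Albanese variety is a simple Abelian surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface and $f\colon X\to\PP^2$ a generic covering, that is, a finite morphism with the same kind of ramification as a general linear projection (Definition~\ref{def:generic}). Its branch curve $B$ has only nodes and cusps. Chisini's problem asks when $f$ can be recovered from $B$. We study the curves for which it cannot.

\subsubsection*{Problem background}
Let $C\subset\PP^2$ be a smooth cubic. The surface $X_C$ of pairs (a point of $C$, a line through it) is a triple covering of the dual plane, branched over the nine-cuspidal sextic $C^*$. Chisini~\cite{Chisini} noticed that $C^*$ is also the branch curve of a projection of the Veronese surface, which has degree $4$. Catanese~\cite{Catanese} found that there are three such projections.

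Chisini conjectured that generic coverings of degree $\ge5$ are determined by their branch curves. Kulikov~\cite{Kul99} and Nemirovski~\cite{Nem} proved this in degree $\ge12$, and Kulikov~\cite{Kul08} proved it for general projections. Burman and Lvovski~\cite{BL}, completing Theorem~10 of~\cite{Kul99}, settled the problem in all degrees for duals of general enough nodal curves. Among these curves the dual of a smooth cubic is the only exception.

Much less is known about exceptions in general. Pulling back the four coverings branched over $C^*$ by a general endomorphism of the plane gives further ones. No others were known to the authors of \cite{Kul99} and \cite{Nem}, and we have found none in the later literature, including the survey~\cite{Kul23}. It is therefore natural to ask whether the dual cubic accounts for every failure of uniqueness, or at least whether finitely many families do.

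\subsubsection*{Main results}
The answer to both questions is negative. Call a generic covering \emph{primitive} if it is not the pull-back of a generic covering by an endomorphism of $\PP^2$ of degree $>1$.

\begin{theorem}\label{th.main}
For every integer $r\ge1$ there exists an irreducible curve $B_r\subset\PP^2$ of degree $d$ with $c$ cusps and no other singularities, where
\begin{equation}\label{eq:dc}
d=12r+6,\qquad c=\frac{81\,r(r+1)}2+9,
\end{equation}
that has the following properties.

\textup{(a)} Up to equivalence, $B_r$ is the branch curve of exactly sixteen generic coverings. One has degree $3$ and fifteen have degree $4$.

\textup{(b)} All sixteen coverings are primitive. None of them is even birationally a pull-back, by a dominant rational map, of a generic covering branched over the dual of a smooth cubic.
\end{theorem}

The series begins with $(d,c)=(18,90)$, $(30,252)$, $(42,495)$. For $r=0$, formula~\eqref{eq:dc} gives the invariants of the dual cubic.

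The three Veronese projections correspond to the three connected unramified double coverings of $X_C$. This suggests looking for triple planes with a large fundamental group, and most of the paper is spent on the following result.

\begin{theorem}\label{th.triple}
For every $r\ge1$ there exists a generic covering $f\colon X\to\PP^2$ of degree $3$ whose branch curve has the invariants~\eqref{eq:dc} and such that $\pi_1(X)\cong\Z^4$. The Albanese variety of $X$ is a simple Abelian surface, and the Albanese map has degree $r(r+1)/2$.
\end{theorem}

The surface $X$ is a free quotient of an explicit complete intersection in $J\times\PP^{r-1}\times\PP^2$, where $J$ is an Abelian surface. The equations have no free coefficients, so Bertini's theorem is not available. We let $J$ specialize to a product of elliptic curves. Then $X$ becomes reducible and $f$ is no longer finite, but the equations factor, and the nearby fibers can be studied by local computations.

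\begin{note}
For $r=1$, Theorem~\ref{th.triple} gives a rational map of degree $3$ from a $(1,6)$-polarized Abelian surface to the plane. The existence of such a map was discovered by Moretti~\cite{Moretti}, and it was our starting point. The equations for general $r$ were suggested by the theory of Lagrangian planes in generalized Kummer fourfolds~\cite{HT} and of semi-homogeneous presentations of sheaves~\cite{YY}. Our proofs use none of these results. Lange and Sernesi~\cite{LS} used specialization to a product of elliptic curves to study a different branch curve. When $2r+1$ is a power of $3$, curves with the invariants~\eqref{eq:dc} were obtained in another way by Hirano~\cite{Hirano}.
\end{note}

\begin{note}
Our coverings have degree $\le4$, so they do not contradict Chisini's conjecture. We do not claim that the list of exceptions is now complete.
\end{note}

In Section~\ref{sec:count} we count the coverings that share their branch curve with a given triple plane. In Section~\ref{sec:construction} we write down the equations of $X$ and prove Theorem~\ref{th.triple}, assuming that the ramification curve is smooth. That smoothness, which is the hard step, is established in Section~\ref{sec:smooth}. Section~\ref{sec:primitive} finishes the proof of Theorem~\ref{th.main}.

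\section*{Notation, conventions, and definitions}

We work over $\C$. A \emph{cusp} is a curve singularity analytically isomorphic to $x^3+y^2=0$. The letter $H$ denotes the class of a line in $\PP^2$ and its pull-backs. The \emph{ramification divisor} of a map of smooth surfaces is the zero scheme of its Jacobian.

\begin{definition}\label{def:generic}
A \emph{generic covering} is a finite morphism $f\colon X\to\PP^2$ of degree $\ge3$, with $X$ a smooth connected surface, whose ramification divisor is smooth and maps birationally onto an irreducible curve $B$ having only nodes and cusps. Two coverings are \emph{equivalent} if they are isomorphic over $\PP^2$.
\end{definition}

Suppose that $B$ is irreducible and all its singular points are cusps. The group $\pi=\pi_1(\PP^2\setminus B)$ is generated by \emph{meridians}, that is, by small loops around $B$ joined to the base point. We call a homomorphism $\mu\colon\pi\to S_N$ \emph{simple} if it sends meridians to transpositions. The local fundamental group at a cusp is generated by two meridians, whose images under a simple $\mu$ either do not commute or coincide. As in~\cite{BL}, the cusp is \emph{good} in the first case and \emph{bad} in the second.

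A simple epimorphism defines a finite covering of $\PP^2$ by a normal connected surface. Over each point of $B$ it has one ramification point. Near that point it is given by
\begin{equation}\label{eq:models}
z^2=y,\qquad z^3+3xz+2y=0,\qquad\text{or}\qquad z^2=x^3+y^2
\end{equation}
over a smooth point, a good cusp, or a bad cusp, respectively \cite[Proposition~3.4]{BL}. Equivalence classes of generic coverings of degree $N$ with branch curve $B$ correspond bijectively to conjugacy classes of simple epimorphisms $\pi\to S_N$ for which every cusp is good \cite[Proposition~1]{Kul99}.

\section{Coverings that share a branch curve with a triple plane}\label{sec:count}

The arguments of this section are of a familiar kind. They combine the Hodge index theorem, used as in~\cite{Kul99}, with the cubic resolvent, used as in Recillas' construction~\cite{Recillas}. Coverings of degree $\le4$ with a common branch curve are also treated in~\cite{Kul03}.

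Let $B$ be an irreducible curve of degree $d$ with $c$ cusps and no other singularities.

\begin{lemma}\label{hodge}
Let $\pi\to S_N$ be a simple epimorphism with $c'$ good cusps, and let $R$ be the ramification curve of the corresponding normal covering $Y\to\PP^2$. Then $R^2=d^2/2-c'$ and $N(d^2/2-c')\le d^2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:models}, $R$ is a Cartier divisor and $K_Y=R-3H$. The map $R\to B$ resolves the good cusps and is an isomorphism elsewhere. Adjunction therefore gives $2R^2-3d=d(d-3)-2c'$. The inequality is the Hodge index theorem $H^2R^2\le(HR)^2$, applied on a resolution of $Y$.
\end{proof}

\begin{proposition}\label{count}
Suppose that $c<3d^2/10$ and that $B$ is the branch curve of a generic covering $f\colon X\to\PP^2$ of degree $3$. Then every other generic covering with branch curve $B$ has degree $4$ and cubic resolvent $f$. These coverings correspond bijectively to the non-zero elements of $H^1(X,\Z/2)$.
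\end{proposition}

\begin{proof}
Lemma~\ref{hodge} excludes degrees $\ge5$.

\emph{Degree $3$.} Write $S_3=\Z/3\rtimes\{\pm1\}$. The monodromy homomorphisms of two generic triple coverings have the same sign character $\chi$, since meridians generate $\pi$. So they have the form $(\alpha_1,\chi)$ and $(\alpha_2,\chi)$, where $\alpha_1$ and $\alpha_2$ are cocycles. The maps $(\alpha_1\pm\alpha_2,\chi)$ are again simple homomorphisms.

If one of them is not surjective, the corresponding cocycle $\alpha_1\pm\alpha_2$ is constant on meridians. Then $(\alpha_1,\chi)$ and $(\alpha_2,\chi)$ are conjugate.

Suppose that both are surjective. For the two meridians $\gamma,\gamma'$ at a cusp, $\alpha_i(\gamma)-\alpha_i(\gamma')=\pm1$. Hence every cusp is good for exactly one of the homomorphisms $(\alpha_1\pm\alpha_2,\chi)$, and one of them has at most $c/2$ good cusps. Lemma~\ref{hodge} gives $c/2\ge d^2/6$, contrary to the hypothesis. So $f$ is the only generic covering of degree $3$. Denote its monodromy by $\mu$.

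\emph{Degree $4$.} The standard map $S_4\to S_3$, whose kernel is the Klein group $V$, sends non-commuting transpositions to non-commuting transpositions. So the cubic resolvent of a generic quadruple covering is generic, and hence equivalent to $f$. Conversely, every cusp is good for any simple lift of $\mu$ to $S_4$. Since $S_3$ has trivial center, it remains to count the surjective simple lifts of $\mu$ up to conjugation by $V$.

Let $W=(\Z/2)^3\rtimes S_3$ be the group of signed permutations of $x_1,x_2,x_3$. Double coverings of $X\setminus f^{-1}(B)$ correspond to lifts of $\mu$ to $W$, up to conjugation by $(\Z/2)^3$. Such a covering extends to an unramified covering of $X$ if and only if it is trivial on small loops around $f^{-1}(B)$. For a meridian $\gamma$ with $\mu(\gamma)=(ij)$, this says that the lift of $\gamma^2$ fixes $x_i$ and the lift of $\gamma$ fixes the third variable. In other words, $\gamma$ acts as $x_i\leftrightarrow x_j$ or $x_i\leftrightarrow-x_j$. These six reflections are the transpositions of a subgroup $S_4$, and $W=S_4\times\{\pm1\}$.

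Thus simple lifts of $\mu$ to $S_4$, modulo $V$, correspond to elements of $H^1(X,\Z/2)$. The image of such a lift is generated by transpositions and maps onto $S_3$, so it is $S_4$ or the stabilizer of a point. The four lifts of the second kind are conjugate under $V$ and correspond to the trivial double covering.
\end{proof}

\section{Triple planes defined by theta functions}\label{sec:construction}

Fix $r\ge1$ and put $s=r+1$. Let $\tau$ be a symmetric $2\times2$ matrix with positive definite imaginary part. For $\alpha\in\Z/r$, $\beta\in\Z/3$, and $z\in\C^2$, put
\[
\theta_{\alpha\beta}(z)=\sum_{\nu}\exp\bigl(\pi i\,\nu^{T}\tau\nu+2\pi i\,\nu^{T}z\bigr),
\]
where $\nu\in\Z^2$ runs over the vectors with $\nu_1\equiv\alpha\pmod r$ and $\nu_2\equiv\beta\pmod 3$. These functions are $\Z^2$-periodic, and for $l\in\Z^2$
\begin{equation}\label{eq:quasi}
\theta_{\alpha\beta}(z+\tau l)=\exp\bigl(-\pi i\,l^T\tau l-2\pi i\,l^Tz\bigr)\,\theta_{\alpha+l_1,\beta+l_2}(z).
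\end{equation}
They form a basis of sections of an ample line bundle $M$, with $M^2=6r$, on the Abelian surface
\[
J=\C^2/\bigl(\Z^2+\tau(r\Z\oplus3\Z)\bigr).
\]
For $e\in\PP^{r-1}$ and $p\in\PP^2$, put $F(z,e,p)=\sum e_\alpha p_\beta\theta_{\alpha\beta}(z)$. Let $\eta=(1/s,1/s)$. Define the subscheme $\tilde X\subset J\times\PP^{r-1}\times\PP^2$ by the $s$ equations
\begin{equation}\label{eq:X}
F(z+k\eta,e,p)=0,\qquad k\in\Z/s.
\end{equation}
Note that $\dim(J\times\PP^{r-1})=s$. Let $\tilde R\subset\tilde X$ be the zero scheme of the Jacobian determinant of~\eqref{eq:X} with respect to local coordinates on $J\times\PP^{r-1}$.

\begin{proposition}\label{smoothR}
There exists $\tau$ for which the scheme $\tilde R$ is smooth of dimension $1$ at each of its points.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th.triple} modulo Proposition~\ref{smoothR}]
The conclusion of the proposition is an open condition on $\tau$, so we may assume in addition that $J$ is simple. Outside $\tilde R$, the scheme $\tilde X$ is \'etale over $\PP^2$. At points of $\tilde R$ its tangent space has dimension $\le2$, because $\tilde R$ is cut out of it by one equation. Hence $\tilde X$ is a smooth surface, and $\tilde R$ is the ramification divisor of $\tilde X\to\PP^2$.

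\emph{The quotient.} Let $G\subset J$ be the subgroup generated by $(1/r,0)$, $\tau\cdot(1,0)$, and $\eta$. It is isomorphic to $(\Z/r)^2\times\Z/s$. Let it act on $J$ by translations and on $\PP^2$ trivially. On $\PP^{r-1}$, let the three generators act by
\[
(e_\alpha)\mapsto\bigl(\exp(-2\pi i\alpha/r)\,e_\alpha\bigr),\qquad (e_\alpha)\mapsto(e_{\alpha+1}),\qquad (e_\alpha)\mapsto(e_\alpha).
\]
By~\eqref{eq:quasi} and the definition of $\theta_{\alpha\beta}$, the first two generators preserve each of the divisors~\eqref{eq:X}. The third permutes these divisors. So $G$ acts freely on $\tilde X$. Put
\[
X=\tilde X/G,\qquad R=\tilde R/G,\qquad A=J/G.
\]
We obtain a morphism $X\to A$, and a morphism $f\colon X\to\PP^2$ with smooth ramification divisor $R$.

\emph{The fundamental group.} We use the following form of the Lefschetz theorem \cite[Part~II, 1.2]{GM}. If $Y$ is a connected projective local complete intersection of pure dimension $\ge3$, then an effective ample divisor on $Y$ is connected, and its inclusion in $Y$ induces an isomorphism of fundamental groups.

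The divisors~\eqref{eq:X} are ample and their intersection has the expected dimension, so the same holds for all partial intersections. Hence $\tilde X$ is connected and $\pi_1(\tilde X)\cong\pi_1(J)$. Dividing by the free actions of $G$, we get $\pi_1(X)\cong\pi_1(A)\cong\Z^4$. In particular, $X\to A$ is the Albanese map.

\emph{Intersection numbers.} Let $\xi$ be the hyperplane class of $\PP^{r-1}$. The class of $\tilde X$ is $(\xi+H+M)^s$, and $\xi^{r-1}H^2M^2=6r$. The degree of $X\to A$ equals that of $\tilde X\to J$. This is the coefficient of $\xi^{r-1}H^2$ in $(\xi+H+M)^s$, namely $rs/2$.

The classes $\xi$ and $M$ descend to rational classes on $X$. Expanding $(\xi+H+M)^s$ and dividing by $|G|=r^2s$, we find on $X$
\[
H^2=M^2=3,\quad HM=6,\quad \xi H=\xi M=3(r-1),\quad \xi^2=\tfrac32(r-1)(r-2).
\]
By adjunction, $R=K_X+3H$ is numerically equivalent to
\[
s(\xi+H+M)-r\xi=\xi+s(H+M).
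\]
Therefore $R$ is ample, and
\begin{equation}\label{eq:numbers}
RH=12r+6,\qquad R^2=\tfrac{63}2\,r(r+1)+9.
\end{equation}

\emph{The covering is generic.} The curve $R$ is smooth and ample, hence irreducible. A curve contracted by $f$ would lie in $R$, which is impossible since $RH>0$. So $f$ is finite of degree $H^2=3$, and each fiber contains at most one point of $R$.

At a point of local degree $2$, the map $f$ has the first of the forms~\eqref{eq:models}. At a point of local degree $3$, the fiber is a complete intersection of length $3$, so its ring is $\C[z]/(z^3)$. Then $X$ is locally given by
\begin{equation}\label{eq:cubic}
z^3+3xz+2y=0,
\end{equation}
where $x$ and $y$ are functions on the base vanishing at the image point. The ramification divisor is $z^2+x=0$, and it is smooth if and only if $x,y$ are local coordinates. So $f$ has the second of the forms~\eqref{eq:models}.

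Thus $f$ is generic and its branch curve has only cusps. We have $d=RH$, and $c=d^2/2-R^2$ by Lemma~\ref{hodge}. Now~\eqref{eq:numbers} gives~\eqref{eq:dc}.
\end{proof}

\section{Smoothness of the ramification curve}\label{sec:smooth}

In this section we prove Proposition~\ref{smoothR}. Take
\[
\tau=\begin{pmatrix}\tau_1&2\pi i\eps\\ 2\pi i\eps&\tau_2\end{pmatrix}
\]
with $\operatorname{Im}\tau_1$ large and $\tau_2$ arbitrary, and write $\tilde X_\eps$, $\tilde R_\eps$ for the corresponding schemes. We will show that every sufficiently small $\eps\ne0$ works. For $\eps=0$ we have $J=C_1\times C_2$, where
\[
C_1=\C/(\Z+r\tau_1\Z),\qquad C_2=\C/(\Z+3\tau_2\Z).
\]
Let $\zeta$ and $\wp$ be the Weierstrass functions of $C_1$. The assumption on $\tau_1$ is needed only for the following lemma.

\begin{lemma}\label{cubic}
Suppose that $\operatorname{Im}\tau_1$ is large enough. For distinct points $a_1,a_2,a_3\in\frac1s\Z/\Z\subset C_1$, put $U=C_1\setminus\{a_1,a_2,a_3\}$ and
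\[
\gamma(q)=\bigl(\zeta(a_1-q)-\zeta(a_3-q),\ \zeta(a_2-q)-\zeta(a_3-q)\bigr).
\]
Then the map $\Sym^2U\to\C^2$ sending the divisor $q+q'$ to $\gamma(q)+\gamma(q')$ has smooth ramification divisor.
\end{lemma}

\begin{proof}
The map $\gamma$ embeds $U$ as the affine part of a smooth cubic whose points at infinity are $a_1,a_2,a_3$.

In suitable affine coordinates near a given point, this cubic is parametrized by $(w,\kappa_2w^2+\kappa_3w^3+\dots)$ with $(\kappa_2,\kappa_3)\ne(0,0)$. Near the corresponding point of the diagonal, use the elementary symmetric functions $\sigma_1,\sigma_2$ as coordinates on $\Sym^2U$. The Jacobian of our map is then $-2\kappa_2-3\kappa_3\sigma_1$ modulo $(\sigma_1^2,\sigma_2)$. So the ramification divisor is smooth along the diagonal.

Off the diagonal the Jacobian is $\det(\gamma'(q),\gamma'(q'))$. If it vanishes together with both partial derivatives, then $q$ and $q'$ are inflexion points with parallel tangents. We must exclude this.

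After a real translation we may assume that $a_1+a_2+a_3=0$. The inflexion points are then $q=(j+lr\tau_1)/3$ with $j,l\in\{-1,0,1\}$. Let $w$ be the standard coordinate on $\C$, and put
\begin{gather*}
y=\exp(2\pi iw),\qquad \rho=\exp(2\pi ir\tau_1/3),\qquad \delta=\exp(2\pi ij/3),\\
\vartheta(y)=(1-y)\prod_{m\ge1}(1-\rho^{3m}y)(1-\rho^{3m}/y).
\end{gather*}
The function $T_q=y^{-l}\vartheta(y\delta^{-1}\rho^{-l})^3$ has divisor $3q$ and satisfies $T_q(\rho^3y)=-y^{-3}T_q(y)$, so it is an equation of the tangent at $q$. Rescale it by a constant. Then, as $\rho\to0$, on the circle $|y|=1$ it equals
\[
(y-\delta)^3+O(\rho^3),\qquad y\bigl(1-3\rho y/\delta+O(\rho^2)\bigr),\qquad y^2\bigl(1-3\rho\delta/y+O(\rho^2)\bigr)
\]
for $l=0,-1,1$, respectively.

If the tangents at distinct inflexion points $q,q'\in U$ are parallel, then $T_q/T_{q'}$ takes the same finite non-zero value at $a_1,a_2,a_3$. These are three distinct points of the circle $|y|=1$. There are finitely many choices of the $a_k$ and of the indices of $q,q'$, so suppose that for one fixed choice this happens with arbitrarily small $\rho$. Pass to the limit; if $l=l'\ne0$, first subtract $1$ and divide by $\rho$. After possibly exchanging $q$ and $q'$, we find that one of the functions
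\[
y^{\pm1},\qquad \frac{(y-\delta)^3}{y},\qquad \frac{(y-\delta)^3}{y^2},\qquad \Bigl(\frac{y-\delta}{y-\delta'}\Bigr)^3\quad(\delta\ne\delta')
\]
takes the same value at three points of the circle. The first function is injective. The absolute value of the second and third is $|y-\delta|^3$, which takes no value more than twice on the circle. The fourth is injective on the circle, because $(y-\delta)/(y-\delta')$ maps the circle to a real line through the origin. This contradiction proves the lemma.
\end{proof}

\subsubsection*{The equations near $\eps=0$}
For $\eps=0$ we have $F=\Theta(z_1,e)\,\Phi(z_2,p)$. Here $\Theta$ and $\Phi$ run over complete linear systems of degrees $r$ and $3$ on $C_1$ and $C_2$. Put
\[
u(w)=\Theta(z_1+w,e),\qquad v(w)=\Phi(z_2+w,p).
\]
The maps $(z_1,e)\mapsto D=\dv u\in\Sym^rC_1$ and $(z_2,p)\mapsto\dv v\in\Sym^3C_2$ are \'etale. We work locally, with local trivializations fixed, and from now on write $z$ for $z_2$.

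Number the points of $\frac1s\Z/\Z$ as $a_1,\dots,a_s$, in an order to be chosen below, and regard them as points of both curves. Put $u_k=u(a_k)$, $u_k'=u'(a_k)$, $v_k=v(a_k)$, and so on. The series for $\theta_{\alpha\beta}$ shows that $\partial_\eps F=\partial_{z_1}\partial_{z_2}F$. So the system~\eqref{eq:X} reads
\begin{equation}\label{eq:local}
u_kv_k+\eps u_k'v_k'+\tfrac12\eps^2u_k''v_k''+O(\eps^3)=0,\qquad k=1,\dots,s.
\end{equation}
Here $O(\eps^j)$ denotes a holomorphic function divisible by $\eps^j$.

We call $D$ and $z$ the \emph{unknowns}, and $p$ and $\eps$ the \emph{parameters}. The scheme $\tilde R_\eps$ is given by~\eqref{eq:local} together with the Jacobian with respect to the unknowns. This description stays valid if some of the equations are used to eliminate an equal number of unknowns.

Fix a point $P\in\tilde X_0$. By compactness, it is enough to prove that near $P$, for small $\eps\ne0$, the scheme $\tilde R_\eps$ is empty or a smooth curve. We will often arrive at an equation
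\begin{equation}\label{eq:node}
xy+\eps b=0,
\end{equation}
where $x,y$ are local coordinates vanishing at $P$ (possibly depending on $\eps$) and $b$ is a unit. For small $\eps\ne0$ it defines a smooth curve, as one sees on replacing $x$ by $x/b$.

\subsubsection*{First elimination}
Choose the numbering so that $v_k(P)=0$ exactly for $k\le n$. Then $u_k(P)=0$ for $k>n$. Since $u$ has $r=s-1$ zeros and $v$ has three, $1\le n\le3$.

The functions $u_k$ with $k>n$ are part of a coordinate system on $\Sym^rC_1$. They vanish exactly on the divisors
\[
D=a_{n+1}+\dots+a_s+Q,\qquad Q\in\Sym^{n-1}C_1.
\]
After division by $v_k$, the equations with $k>n$ have the form $u_k+O(\eps)=0$. Solving them leaves the $n$ equations with $k\le n$ in the unknowns $Q,z$. From now on $u_k,u_k',u_k''$ denote functions of $Q$ alone. The quantities that actually enter~\eqref{eq:local} differ from them by $O(\eps)$.

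Put $\ell_k=u_k'/u_k$ for $k\le n$. The difference $u'(w)/u(w)-\sum_{q\in D}\zeta(w-q)$ is a linear function of $w$ whose slope does not depend on $D$. Hence
\begin{equation}\label{eq:ell}
\ell_k-\ell_j=\mathrm{const}+\sum_{q\in Q}\bigl(\zeta(a_k-q)-\zeta(a_j-q)\bigr).
\end{equation}
The derivative of the summand with respect to $q$ is
\[
\psi_{kj}(q)=\wp(a_k-q)-\wp(a_j-q).
\]
For $k\ne j$ this elliptic function has degree $4$ and vanishes at the four solutions of $2q=a_k+a_j$. So \emph{all its zeros are simple}.

Two cases have to be treated before we eliminate $z$.

\smallskip
\emph{Case 1: $n=1$.} Here $u_1(P)\ne0$, and $\tilde R_\eps$ is given by $v_1+O(\eps)=0$ and $v_1'+O(\eps)=0$. The functions $v_1,v_1'$ are independent linear forms in $p$, so $\tilde R_\eps$ is smooth or empty near $P$.

\smallskip
\emph{Case 2: $n=2$, and at $P$ we have $\dv v=2a_1+a_2$ and $Q=a_2$.} The functions $x=u_2$, $v_1$, $v_1'$, $v_2$ are local coordinates in the space of $(Q,z,p)$. The two equations can be written as
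\[
v_1+\eps g_1=0,\qquad xv_2+\eps g_2=0,
\]
where $g_1$ lies in the ideal $(v_1',\eps)$ and $g_2$ is a unit. Their Jacobian with respect to $(z,x)$ is
\[
\begin{vmatrix}
v_1'+O(\eps)&\eps\,\partial_xg_1\\
xv_2'+O(\eps)&v_2+\eps\,\partial_xg_2
\end{vmatrix}.
\]
In the second column, replace the factor $\eps$ by $-xv_2/g_2$ and divide by $v_2$, which does not vanish on $\tilde X_\eps$ for $\eps\ne0$. Since $\partial_xg_1\in(v_1',\eps)$, the determinant becomes a unit times $v_1'+O(\eps)$. Thus $v_1$ and $v_1'$ can be eliminated from the equations of $\tilde R_\eps$. The remaining equation $xv_2+\eps g_2=0$ has the form~\eqref{eq:node}.

\subsubsection*{Second elimination}
In all other cases we can renumber $a_1,\dots,a_n$ so that $u_n(P)\ne0$ and $v_n'(P)\ne0$. Indeed, $Q$ contains at most $n-1$ of these points. Also, $v$ has a multiple zero at none of them if $n=3$, and at no more than one if $n=2$.

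Let $z_0(p)$ be the simple root of the equation $v_n=0$. The $n$th equation gives
\[
z=z_0(p)-\eps\ell_n+O(\eps^2).
\]
For $k<n$, let $t_k$ be the value of $v_k$ at $z=z_0(p)$. From now on $v_k'$ and $v_k''$ are also evaluated at $z=z_0(p)$. The remaining equations, in the unknown $Q$, are
\begin{equation}\label{eq:reduced}
u_kt_k+\eps g_k=0\quad(k<n),\qquad g_k\equiv(u_k'-\ell_nu_k)\,v_k'\pmod{t_k,\eps}.
\end{equation}

Taking $\dv v$ at $z=z_0(p)$ identifies $\PP^2$ locally with $a_n+\Sym^2C_2$. So for $n=3$ the functions $t_1,t_2$ are local coordinates on $\PP^2$. For $n=2$ we complete $t_1$ to a coordinate system $t_1,t_2$ vanishing at $P$, taking $t_2=v_1'$ if $v_1'(P)=0$. Below, the subscripts $x$ and $q$ denote partial derivatives.

\smallskip
\emph{Case 3: $n=2$ and $u_1(P)=0$.} Here $x=u_1$ is a local coordinate for $Q$, and $u_1'(P)\ne0$. Put $g=g_1$. For $\eps\ne0$ the scheme $\tilde R_\eps$ is given by
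\[
t_1+\eps g_x=0,\qquad g-xg_x=0.
\]
If $v_1'(P)\ne0$, then $g(P)\ne0$ and there are no solutions. Otherwise $\partial g/\partial t_2=u_1'\ne0$ at $P$, and the system can be solved for $t_1,t_2$.

\smallskip
\emph{Case 4: $n=2$ and $u_1(P)\ne0$.} Write $Q=q$, $h=g_1/u_1$, and $\psi=\psi_{12}$. Then $\tilde R_\eps$ is given by $t_1+\eps h=0$ and $h_q=0$. The first equation eliminates $t_1$, and the second becomes
\[
v_1'\psi(q)+\eps b=0
\]
for some holomorphic function $b(q,t_2,\eps)$. The zeros of $\psi$ are simple, and $v_1'$ is either a unit or the coordinate $t_2$. So we are done unless $v_1'=t_2$ and $\psi$ vanishes at $P$. In that situation the equation has the form~\eqref{eq:node}, provided that $b(P)\ne0$.

To compute $b(P)$ we use the second-order term of~\eqref{eq:local}. Put $\kappa=v_1''(P)/2$. It is non-zero because $\dv v=2a_1+a_2$ at $P$. Taylor expansion in $z-z_0(p)$ gives
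\[
h\equiv(\ell_1-\ell_2)t_2+\kappa\eps\bigl(u_1''/u_1-2\ell_1\ell_2+\ell_2^2\bigr)\pmod{t_1,\eps t_2,\eps^2}.
\]
Since $u_1''/u_1=\ell_1^2-\wp(a_1-q)+\mathrm{const}$, modulo the same ideal we have
\[
h_q\equiv t_2\psi+\kappa\eps\bigl(2(\ell_1-\ell_2)\psi+\wp'(a_1-q)\bigr).
\]
The equation $t_1+\eps h=0$ puts $t_1$ in the ideal $(\eps t_2,\eps^2)$. Therefore $b(P)=\kappa\wp'(a_1-q)$. At a zero of $\psi$ we have $2(a_1-q)=a_1-a_2\ne0$ in $C_1$, so $b(P)\ne0$.

\smallskip
In the last three cases $n=3$, so $v_1'$ and $v_2'$ are units.

\smallskip
\emph{Case 5: $u_1(P)\ne0$ and $u_2(P)\ne0$.} The equations $t_k+\eps g_k/u_k=0$ eliminate $t_1$ and $t_2$. After division by $\eps^2$, their Jacobian is that of $(g_1/u_1,g_2/u_2)$ with respect to $Q$. By \eqref{eq:ell} and~\eqref{eq:reduced}, at $t_1=t_2=\eps=0$ it is a non-zero constant times the Jacobian of the map in Lemma~\ref{cubic}. Its zero scheme is smooth by that lemma, and it stays smooth near $P$ for small $\eps$.

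\smallskip
\emph{Case 6: $u_1(P)=u_2(P)=0$.} Then $Q=a_1+a_2$ at $P$, the functions $u_1,u_2$ are local coordinates for $Q$, and $g_1,g_2$ are units. On $\tilde X_\eps$ we have $\eps=-u_kt_k/g_k$, so $t_k\ne0$. The $k$th row of the Jacobian matrix is
\[
t_k\,du_k+\eps\,dg_k=t_k\bigl(du_k-u_k\,dg_k/g_k\bigr),
\]
where the differentials are taken with respect to $Q$. The determinant is $t_1t_2$ times a unit, so $\tilde R_\eps$ is empty near $P$.

\smallskip
\emph{Case 7: exactly one of $u_1,u_2$ vanishes at $P$, say $u_1$.} Then $Q=a_1+q_0$ at $P$, with $q_0\ne a_2,a_3$. Choose local coordinates $x=u_1$ and $q$ on $\Sym^2C_1$ so that the point $(0,q)$ is the divisor $a_1+q$. Put
\[
g=g_1,\qquad h=g_2/u_2,\qquad b=g_xh_q-g_qh_x.
\]
For $\eps\ne0$ the scheme $\tilde R_\eps$ is given by
\begin{equation}\label{eq:last}
xt_1+\eps g=0,\qquad t_2+\eps h=0,\qquad t_1h_q+\eps b=0.
\end{equation}
On the curve $x=t_1=t_2=\eps=0$, the function $h_q$ is a non-zero constant times $\psi_{23}(q)$. Hence $h_q$ and $h_{qq}$ do not both vanish at $P$. There are three possibilities.

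(i) Suppose that $q_0\ne a_1$. Then $g$ is a unit, so $\eps=-xt_1/g$ and $t_1\ne0$. The third equation of~\eqref{eq:last} becomes $h_q-xb/g=0$. Either it has no solutions near $P$, or together with the second equation it eliminates $q$ and $t_2$. The first equation then has the form~\eqref{eq:node}.

If $q_0=a_1$, then $g(P)=0$ and $g_q(P)\ne0$. Indeed, along the curve $x=t_1=t_2=\eps=0$ the function $g$ is proportional to $u_1'$, which has a simple zero at $q=a_1$.

(ii) Suppose that $q_0=a_1$ and $h_q(P)\ne0$. The third equation gives $t_1=-\eps b/h_q$, and the first becomes $g-xb/h_q=0$. The system can be solved for $t_1,t_2,q$.

(iii) Suppose that $q_0=a_1$ and $h_q(P)=0$, so that $h_{qq}(P)\ne0$. At $t_1=t_2=\eps=0$, formula~\eqref{eq:ell} gives $h(q'+q'')=\Psi(q')+\Psi(q'')$ for a function $\Psi$ with $\Psi'(a_1)=0$ and $\Psi''(a_1)\ne0$. Put $\sigma=(q'-a_1)(q''-a_1)$. At $Q=2a_1$ we have $dh=-\Psi''(a_1)\,d\sigma$, and $x$ is $\sigma$ times a unit. So $h_x(P)\ne0$, and therefore $b$ is a unit.

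Now $\eps=-t_1h_q/b$ and $t_1\ne0$, and the first equation becomes $x-gh_q/b=0$. The product $gh_q$ has zero differential at $P$. So this equation and the second one eliminate $x$ and $t_2$, and $t_1,h_q$ are local coordinates on the resulting surface. The third equation has the form~\eqref{eq:node}.

\smallskip
These cases cover all points of $\tilde X_0$. This proves Proposition~\ref{smoothR}, and with it Theorem~\ref{th.triple}.\qed

\section{The sixteen coverings are not pull-backs}\label{sec:primitive}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Let $B_r$ be the branch curve of the covering $f\colon X\to\PP^2$ from Theorem~\ref{th.triple}. By~\eqref{eq:dc},
\begin{equation}\label{eq:36}
9d^2-32c=36.
\end{equation}
Hence $c<9d^2/32<3d^2/10$, and Proposition~\ref{count} applies. Since $H^1(X,\Z/2)\cong(\Z/2)^4$, this proves~(a).

Suppose that one of the sixteen coverings is the pull-back of a generic covering $f'$ by an endomorphism $\varphi$ given by forms of degree $m$. Let the branch curve $B'$ of $f'$ have degree $d'$ and $c'$ cusps. The discriminant of a generic covering is its reduced branch curve, and discriminants commute with base change. So $d=md'$.

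Cusps are the points whose fiber contains a point of multiplicity $3$. Hence the cusps of $B_r$ are exactly the preimages of the cusps of $B'$. Over such a preimage the covering has the form~\eqref{eq:cubic}, where $x,y$ are the pull-backs under $\varphi$ of local coordinates. The ramification divisor is smooth, so $\varphi$ is unramified there. Therefore $c=m^2c'$.

For any generic covering, $d'$ is even and $c'$ is divisible by $3$ \cite[Lemma~1 and Corollary~2]{Kul99}. Dividing~\eqref{eq:36} by $12$, we get
\[
m^2\bigl(3(d'/2)^2-8(c'/3)\bigr)=3.
\]
So $m=1$, and the covering is primitive.

Finally, suppose that one of the sixteen coverings is birationally a pull-back of a generic covering branched over $C^*$, where $C$ is a smooth cubic. By Proposition~\ref{count}, the latter covering is $X_C$ or has cubic resolvent $X_C$. Resolvents commute with extension of the base field, so in both cases the function field of $X$ contains that of $X_C$. Then $X$ maps onto the elliptic curve $C$. This is impossible, because the Albanese variety of $X$ is a simple Abelian surface.
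\end{proof}

\end{document}
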